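\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\BIS}{\#\mathrm{BIS}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dtv}{d_{TV}}
\let\epsilon\varepsilon

\title[On certifying approximations of the Potts model]{On certifying approximations of the Potts model without rapid mixing}
\author{Claude}
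\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the distance between the ferromagnetic Potts model and an approximating measure can be bounded by comparing their Glauber updates along one random monotone path. The bound holds on every graph and at every temperature, with no contraction or mixing assumption, and it applies to every log-supermodular measure. It comes from an exact variational principle, dual to that of Gibbs, which expresses the free energy as the expected optimum in a random external field. As a consequence, any program that claims to approximate the Potts partition function, or the number of independent sets of a bipartite graph ($\BIS$), can be checked in polynomial time. We also obtain a polynomial-time identity tester for the random-cluster model from conditional samples. Finally, we show that NP-hardness of either counting problem would make SAT checkable, and that no black-box reduction can establish such hardness.
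\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The ferromagnetic Potts model is a standard setting in which to study the coexistence of phases, and the algorithms that have to cope with it. On a graph $G=(V,E)$ with $N$ vertices and $n$ edges, it gives a colouring $\sigma\in[q]^V$ a probability proportional to $\exp(\beta\sum_{uv\in E}\ind\{\sigma(u)=\sigma(v)\})$, where $\beta>0$ is the inverse temperature. We will work with its \emph{random-cluster representation}. Identifying $E$ with $[n]=\{1,\dots,n\}$, this is the measure
\begin{equation} \label{eq:gibbs}
    \mu(S)=\frac{e^{f(S)}}{Z},\qquad Z=\sum_{S\subseteq[n]}e^{f(S)},
\end{equation}
with
\begin{equation} \label{eq:potts}
    f(S)=|S|\log(e^\beta-1)+k(S)\log q,
\end{equation}
where $k(S)$ counts the connected components of $(V,S)$. The normalising constant $Z$ is the Potts partition function, and colouring the components independently and uniformly turns a sample from $\mu$ into a sample from the Potts model~\cite{ES}.

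The only property of~\eqref{eq:potts} that our main results use is that it is \emph{supermodular}:
\[
    f(S)+f(T)\le f(S\cup T)+f(S\cap T)\quad\text{for all }S,T\subseteq[n].
\]
The measure $\mu$ is then called \emph{log-supermodular}. A second example comes from a bipartite graph with sides $[n]$ and $R$. If $\mathcal N(S)$ is the neighbourhood of $S\subseteq[n]$, then
\begin{equation} \label{eq:bis}
    f(S)=|R\setminus\mathcal N(S)|\log2
\end{equation}
is supermodular, and $Z$ is the number of independent sets. Approximating this number is the problem $\BIS$~\cite{DGGJ}.

It is natural to expect that two measures are close when their Glauber dynamics make similar updates. Stein's method turns this into a theorem when one of the chains is contracting~\cite{RR,BN,BCC+}, and He and Lok~\cite{HL} use it to approximate the Potts model by independent spins. At low temperature they need to work on the complete graph and to condition on a single phase. Some such restriction is unavoidable if the updates are compared on samples. Indeed, if $\nu$ is obtained from $\mu$ by suppressing an entire phase, then the two chains make the same updates at almost every sample from $\nu$, although the measures are far apart.

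In this paper, we prove that for ferromagnets the restriction disappears if the updates are compared along a suitable path from the empty set to the full set. The path passes through a sample from $\nu$ and is constructed from $\nu$ alone. Nevertheless, it exposes every phase that $\nu$ has missed.

Before stating the result, we fix some notation. For a strictly positive measure $\nu$ on subsets of $[n]$, and $i\notin S$, let
\[
    \ell^\nu_i(S):=\log\frac{\nu(S\cup\{i\})}{\nu(S)}
\]
be the log-odds with which the Glauber dynamics for $\nu$ includes $i$ when the other elements present are those of $S$. For $Y\sim\nu$ and $S\subseteq[j-1]$, we also define the \emph{sequential log-odds}
\[
    a^\nu_j(S):=\log\frac{\Prob(j\in Y\mid Y\cap[j-1]=S)}{\Prob(j\notin Y\mid Y\cap[j-1]=S)}.
\]
We say that $\nu$ is \emph{sequentially monotone} if every $a_j^\nu$ is a nondecreasing function of $S$. Product measures have this property, and so do all log-supermodular measures (Lemma~\ref{lem:marginals}).

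\begin{theorem} \label{thm:comparison}
Let $\nu$ be sequentially monotone. There is a random ordering of $[n]$, which can be generated from $O(n^2)$ sequential log-odds of $\nu$, with the following property. If $P_i$ denotes the set of predecessors of $i$, then for every log-supermodular measure $\mu$,
\[
    \KL(\nu\,\|\,\mu)\le\E\sum_{i=1}^n\bigl|\ell_i^\mu(P_i)-\ell_i^\nu(P_i)\bigr|.
\]
\end{theorem}

\begin{remark}
The right-hand side, say $\mathcal D$, involves neither the partition function nor any mixing estimate, and it vanishes when $\nu=\mu$. Pinsker's inequality gives $\dtv(\nu,\mu)\le\sqrt{\mathcal D/2}$. For the Potts model, the same bound holds for the colourings obtained from $\mu$ and $\nu$. The theorem is designed for accurate approximations, and it is not a substitute for the Wasserstein bounds of~\cite{HL} when $\nu$ is a product measure.
\end{remark}

\subsection{A dual variational principle} \label{sec:intro_sweep}

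The ordering is built by inserting the elements $1,\dots,n$ one at a time, in a procedure that we call a \emph{sweep}. Let $\varphi(t):=\log(1+e^t)$. After $j-1$ steps, the sweep holds a chain
\[
    \emptyset=S_0\subset S_1\subset\dots\subset S_{j-1}=[j-1],
\]
which records the ordering so far. It also holds a label $\lambda(S_k)$ for each member of the chain, and one \emph{marked} member. Initially the chain consists of the empty set, which is marked and has label $0$. Step $j$ is as follows.
\begin{enumerate}[label=(\arabic*)]
    \item A \emph{rule} supplies numbers $a_0\le a_1\le\dots\le a_{j-1}$, one for each member of the chain.
    \item Set $p_0:=0$, $p_j:=1$ and
    \begin{equation} \label{eq:pk}
        p_k:=\frac{\varphi(a_k)-\varphi(a_{k-1})}{a_k-a_{k-1}},\qquad 1\le k\le j-1,
    \end{equation}
    with $p_k:=\varphi'(a_k)$ if $a_k=a_{k-1}$. Draw a fresh uniform variable $U\in[0,1)$, and let $L$ be the index with $p_L\le U<p_{L+1}$.
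    \item The new chain is $S_0,\dots,S_L,\ S_L\cup\{j\},\dots,S_{j-1}\cup\{j\}$. The new label of $S_k$ is $\lambda(S_k)-\varphi(a_k)$, and that of $S_k\cup\{j\}$ is $\lambda(S_k)+a_k-\varphi(a_k)$.
    \item If $S_k$ was marked, then the mark moves to $S_k\cup\{j\}$ when $U<\varphi'(a_k)$, and stays at $S_k$ otherwise.
\end{enumerate}
Lemma~\ref{lem:step} shows that these steps are well defined. The rule may be random and may depend on everything that has happened so far; we only ask that its numbers be bounded by some constant. If $\nu$ is sequentially monotone, then \emph{the rule of $\nu$} is $a_k=a_j^\nu(S_k)$.

At the end of the sweep, let $Y$ be the marked set. Let $A(S)=A(\emptyset)+\sum_{i\in S}h_i$ be the unique affine function that agrees with the labels on the final chain. We think of $-h$ as a random external field.

\begin{theorem} \label{thm:duality}
For every function $f$ on the subsets of $[n]$, and every rule,
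\begin{equation} \label{eq:duality}
    \E\bigl[f(Y)-A(Y)\bigr]\ \le\ \log Z\ \le\ \E\max_{S\subseteq[n]}\bigl[f(S)-A(S)\bigr].
\end{equation}
If $f$ is supermodular and the sweep follows the rule of $\mu$, then both random variables in~\eqref{eq:duality} are equal to $\log Z$ almost surely.
\end{theorem}

The lower bound is the Gibbs variational principle, and the upper bound is the new part. For supermodular $f$, the maximum is bounded in terms of the $n+1$ values of $f$ on the chain (Lemma~\ref{lem:greedy}). Thus the free energy of a ferromagnet is both a maximum and a minimum, over rules, of expectations that are easy to estimate.

\begin{remark}[Optimality] \label{rmk:optimality}
Supermodularity cannot be dropped from Theorem~\ref{thm:comparison}. Let $\nu$ be uniform and $f(S)=2n\ind\{S=T\}$. For any law of the ordering, some $T$ lies on the chain with probability at most $(n+1)2^{-n}$. For this $T$, the right-hand side is exponentially small, while the left-hand side is of order $n$. The next proposition shows that the randomness of the chain is also essential.
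\end{remark}

\begin{proposition} \label{prop:deterministic}
There is a constant $c>0$ such that, for all large $n$, some supermodular function $f_0$ has the following property. For any $1\le r\le cn$ and any nonempty family $Q$ of at most $e^r$ sets, there is a supermodular $f_1$ that agrees with $f_0$ on $Q$ and whose partition function satisfies $Z_1\ge\frac12e^{cn/r}Z_0$.
\end{proposition}

\subsection{Checking and testing} \label{sec:intro_checking}

Since Theorem~\ref{thm:duality} holds for every rule, the rule can be left to a party that we do not trust. A \emph{helper} receives questions $(j,S)$ and is supposed to answer with approximations of $a_j^\mu(S)$. It may have unlimited computing power, and it may see all the random choices made so far.

\begin{theorem} \label{thm:checker}
Let $f$ be a supermodular function with $|f|\le F$, where $F\ge1$, and let $\epsilon,\rho\in(0,1/2)$. There is a randomised algorithm that evaluates $f$, questions a helper, runs in time polynomial in $n$, $F$, $1/\epsilon$ and $\log(1/\rho)$, and either rejects or outputs a number $c$ and a set $Y$. It has the following guarantees.
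\begin{enumerate}[label=\normalfont{(\arabic*)}]
    \item If every answer is within $\epsilon/(8n^2)$ of the truth, then it does not reject, and $|c-\log Z|\le\epsilon$.
    \item For every helper and every family $\mathcal E$ of sets,
    \[
        \Prob\bigl(\text{it outputs $c$ with }|c-\log Z|>\epsilon\bigr)\le\rho,\qquad
        \Prob\bigl(\text{it outputs }Y\in\mathcal E\bigr)\le e^{2\epsilon}\mu(\mathcal E)+\rho.
    \]
\end{enumerate}
\end{theorem}

The important feature is that an honest helper only has to solve smaller instances of the same approximation problem. This gives an \emph{instance checker} in the sense of Blum and Kannan~\cite{BK}.

\begin{corollary} \label{cor:programs}
Consider either $\BIS$, or the Potts partition function of multigraphs for fixed $q$ and $\beta$. There is a polynomial-time procedure that is given an instance and black-box access to a program for the problem, and either rejects or outputs an estimate. If the program is a correct randomised approximation scheme, then the procedure outputs an accurate estimate with high probability. Whatever the program does, the probability of outputting an inaccurate estimate is at most $\rho$.
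\end{corollary}

\subsubsection*{Identity testing.}
We say that an algorithm has \emph{conditional access} to a measure $\nu$ if, for any $j\ge0$ and $S\subseteq[j]$, it can draw a sample $Y\sim\nu$ conditioned on $Y\cap[j]=S$. The reply is arbitrary if this event has probability zero.

\begin{theorem} \label{thm:testing}
Fix $q\ge1$ and $\beta>0$. There is an algorithm that is given a graph $G$, a number $\epsilon\in(0,1)$, and conditional access to an arbitrary measure $\nu$ on sets of edges, and runs in time polynomial in $N$ and $1/\epsilon$. With probability at least $2/3$, it accepts if $\nu$ is the random-cluster measure $\mu$ of $G$, and it rejects if $\dtv(\nu,\mu)>\epsilon$.
\end{theorem}

No assumption is made on the graph or on the temperature. In particular, the theorem covers the regime in which approximating $Z$ is $\BIS$-hard~\cite{GJ,GSVY}.

\subsubsection*{Barriers to NP-hardness.}
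By a \emph{reduction} we mean a randomised polynomial-time algorithm that requests approximations of partition functions, and is correct with probability at least $3/4$ whenever all the replies have the requested accuracy.

\begin{corollary} \label{cor:sat}
Suppose that SAT has a reduction to $\BIS$, to the ferromagnetic Potts model, or to any family of supermodular functions that are polynomially bounded and can be evaluated in polynomial time. Then unsatisfiability has an interactive proof whose honest prover runs in randomised polynomial time with a SAT oracle. In particular, SAT has an instance checker.
\end{corollary}

Whether SAT has an instance checker is a long-standing question~\cite{BK,MX}. For black-box reductions we obtain an unconditional statement. Let $B:\{0,1\}^m\to\{0,1\}$ be unknown. A \emph{black-box reduction of cost $T$} is a randomised algorithm that makes at most $T$ queries to $B$ and at most $T$ \emph{counting calls}. A call specifies a function $f^B$ on the subsets of $[n]$, where $n\le T$, and receives any number within $1/T$ of its log-partition function. We require that, for every $B$, the function $f^B$ is supermodular and bounded by $T$, and that each of its values is computed by a decision tree making at most $T$ queries to $B$.

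\begin{theorem} \label{thm:blackbox}
Any black-box reduction that decides whether $B$ is identically zero, with probability at least $2/3$ for every $B$ and all valid replies, has cost $T\ge(2^m/39)^{1/6}$.
\end{theorem}

Without supermodularity, one call with $T=O(m)$ suffices, as the example in Remark~\ref{rmk:optimality} shows.

We stress what these results do not give. They do not construct an efficient helper, so they do not yield a polynomial-time approximation scheme for $\BIS$ or for the Potts model. Corollary~\ref{cor:sat} is a barrier, and does not derive a collapse of complexity classes from NP-hardness.

\subsection{Related works}

\subsubsection*{Stein's method and missing phases.}
Theorem~\ref{thm:comparison} is a counterpart of the comparison theorems in~\cite{RR,BN,BCC+,HL}. There, the updates are compared at a sample from $\nu$, and the result is divided by a contraction rate. Recent low-temperature samplers use expansion, high girth or the randomness of the graph to identify the relevant phases~\cite{JKP,Nar,GS}. For general Markov chains, even diagnosing convergence is intractable~\cite{BBM}. For monotone chains, coupling from the past~\cite{PW} certifies its output, but its running time is at least of the order of the worst-case mixing time.

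\subsubsection*{Upper bounds on partition functions.}
Hazan and Jaakkola~\cite{HJ} bound $\log Z$ from above by the expected optimum under independent random perturbations of the fields. For log-supermodular models, such bounds are studied by Shpakova and Bach~\cite{SB}, and deterministic bounds from the base polytope by Djolonga and Krause~\cite{DK}. These bounds are not tight in general. Theorem~\ref{thm:duality} shows that dependent random fields remove the gap entirely. Its proof uses the greedy inequality of Edmonds~\cite{Edm}. The idea of certifying a sequential optimum by martingale penalties comes from duality in stochastic control~\cite{Rog,BSS}, and sequential monotone couplings have been used to prove entropy forms of the four functions theorem~\cite{GRST}.

\subsubsection*{The complexity of $\BIS$.}
The problem was introduced in~\cite{DGGJ}, and it reduces to the ferromagnetic Potts model for $q\ge3$~\cite{GJ,GSVY}. Liu and Yin~\cite{LY} recently gave an approximation scheme running in time $\exp(\widetilde O(n^{1/3}))$. Our results are of a different kind, in that every procedure runs in polynomial time.

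\subsubsection*{Interactive proofs and testing.}
Approximate \emph{lower} bounds can be certified for any counting problem in $\#\mathrm P$~\cite{GoS}. For upper bounds, the general tool is the sum-check protocol~\cite{LFKN}, whose prover has to count exactly and which does not relativise~\cite{FS}. The sweep follows the variable-by-variable pattern of that protocol, with convexity in place of low-degree polynomials. This is why an approximate prover suffices, and why $f$ can be a black box. Identity testing with conditional samples is studied in~\cite{BCSV}. The algorithms there need either approximate tensorisation of entropy for $\mu$, or an efficient way to compute its conditional marginals. Theorem~\ref{thm:testing} needs neither.

\subsection{Organisation}

Section~\ref{sec:prelim} collects the facts about supermodular functions that we need. In Section~\ref{sec:sweep}, we analyse the sweep and prove Theorems~\ref{thm:comparison} and~\ref{thm:duality}. The results of Section~\ref{sec:intro_checking} are proved in Section~\ref{sec:checking}, and Proposition~\ref{prop:deterministic} is proved in Appendix~\ref{app:deferred}.

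\section{Preliminaries} \label{sec:prelim}

\subsection{Supermodular functions}

For $0\le j\le n$ and $S\subseteq[j]$, define
\[
    \Phi_j(S):=\log\sum_{T\subseteq[n]:\ T\cap[j]=S}e^{f(T)}.
\]
Thus $\Phi_0(\emptyset)=\log Z$ and $\Phi_n=f$. For $S\subseteq[j-1]$, we have
\begin{equation} \label{eq:recursion}
    a_j^\mu(S)=\Phi_j(S\cup\{j\})-\Phi_j(S),\qquad
    \Phi_{j-1}(S)=\Phi_j(S)+\varphi\bigl(a_j^\mu(S)\bigr).
\end{equation}
If $|f|\le F$, then $|a_j^\mu|\le2F$.

\begin{lemma} \label{lem:marginals}
If $f$ is supermodular, then so is each $\Phi_j$. In particular, $\mu$ is sequentially monotone.
\end{lemma}

\begin{proof}
The four functions theorem~\cite{AD} states that if nonnegative functions on the subsets of a finite set satisfy $u_1(T)u_2(T')\le u_3(T\cup T')u_4(T\cap T')$ for all $T,T'$, then $\sum u_1\sum u_2\le\sum u_3\sum u_4$. Given $S,S'\subseteq[j]$, apply it to the functions $T\mapsto e^{f(W\cup T)}$ on the subsets of $[n]\setminus[j]$, with $W=S$, $S'$, $S\cup S'$ and $S\cap S'$. This shows that $\Phi_j$ is supermodular. By~\eqref{eq:recursion}, $a_j^\mu$ is then nondecreasing.
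\end{proof}

The next lemma is the greedy inequality~\cite{Edm}. We write $t_+=\max\{t,0\}$.

\begin{lemma} \label{lem:greedy}
Let $f$ be supermodular, let $A$ be affine, and let $\emptyset=S_0\subset S_1\subset\dots\subset S_n=[n]$ be a chain. If $D_k:=f(S_k)-A(S_k)$, then
\[
    \max_{S\subseteq[n]}\bigl[f(S)-A(S)\bigr]\le D_0+\sum_{k=1}^n(D_k-D_{k-1})_+.
\]
\end{lemma}

\begin{proof}
The function $g=f-A$ is supermodular. Let $i_k$ be the element of $S_k\setminus S_{k-1}$. The difference $g(S\cap S_k)-g(S\cap S_{k-1})$ is zero if $i_k\notin S$, and is at most $g(S_k)-g(S_{k-1})$ otherwise. Summing over $k$ gives the claim.
\end{proof}

\subsection{The two counting problems} \label{sec:prelim_examples}

The function~\eqref{eq:potts} is supermodular for $q\ge1$, because an edge that closes a cycle in $S$ also closes one in every superset of $S$. The function~\eqref{eq:bis} is supermodular because a vertex has fewer new neighbours when it is added to a larger set. In both cases, $|f|$ is bounded by a polynomial in the size of the graph.

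Both problems are self-reducible. For the Potts model, $e^{\Phi_j(S)}$ equals $(e^\beta-1)^{|S|}$ times the partition function of the multigraph obtained by contracting $S$ and deleting $[j]\setminus S$. For $\BIS$, it equals the number of independent sets that remain after deleting the vertices in $[j]\cup\mathcal N(S)$. Hence, by~\eqref{eq:recursion}, each sequential log-odds can be approximated by two calls to an approximation scheme for the same problem.

We describe our algorithms in real arithmetic. All the numbers involved are polynomially bounded and the tests have inverse polynomial tolerances. Working with polynomially many bits therefore changes the stated probabilities by exponentially small amounts.

\section{The sweep} \label{sec:sweep}

Let $A_j$ be the affine function on the subsets of $[j]$ that agrees with the labels after step $j$, and let $Y_j$ be the marked set at that time. Thus $A_0=0$, $A_n=A$ and $Y_n=Y$. We write $\E_j$ and $\Prob_j$ for conditioning on everything that happens before the variable $U$ of step $j$ is drawn, including the numbers $a_0,\dots,a_{j-1}$ of that step.

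\subsection{A single step}

The probabilities~\eqref{eq:pk} are chosen to achieve two things at once. The old coefficients of the affine function are preserved on average, and the new coefficient is sufficiently spread out.

\begin{lemma} \label{lem:step}
In step $j$, the index $L$ is well defined and the marked set belongs to the new chain. Moreover:
\begin{enumerate}[label=\normalfont{(\arabic*)}]
    \item \label{step:mean}
    There is a random affine function $H$ on the subsets of $[j-1]$ such that, for all $S\subseteq[j-1]$,
    \[
        A_j(S)=H(S),\qquad A_j(S\cup\{j\})=H(S)+a_L,\qquad \E_jH(S)=A_{j-1}(S)-\varphi(a_0).
    \]
    \item \label{step:spread}
    For every $t\in\reals$, we have $\E_j(t-a_L)_+\ge\varphi(t)-\varphi(a_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varphi$ is convex with $0<\varphi'<1$. Hence
\begin{equation} \label{eq:interlace}
    0=p_0<\varphi'(a_0)\le p_1\le\varphi'(a_1)\le\dots\le p_{j-1}\le\varphi'(a_{j-1})<p_j=1.
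\end{equation}
So $L$ is well defined, and $\Prob_j(L<k)=p_k$. Suppose that $S_k$ is marked. If $U<\varphi'(a_k)$, then $L\le k$ by~\eqref{eq:interlace}, and $S_k\cup\{j\}$ is in the new chain. Otherwise $L\ge k$, and $S_k$ is in the new chain.

For Part~\ref{step:mean}, note that the coefficient of an element in $A_j$ is the increment of the labels at the place where the new chain acquires that element. For the element $j$, this increment is $a_L$. The constant term of $A_j$ is $A_{j-1}(\emptyset)-\varphi(a_0)$. Now let $i$ be the element of $S_k\setminus S_{k-1}$. If $L\ge k$, then the new chain passes from $S_{k-1}$ to $S_k$. If $L<k$, then it passes from $S_{k-1}\cup\{j\}$ to $S_k\cup\{j\}$. The coefficient of $i$ therefore changes by
\[
    \ind\{L<k\}(a_k-a_{k-1})-\bigl(\varphi(a_k)-\varphi(a_{k-1})\bigr),
\]
which has conditional mean zero by~\eqref{eq:pk}.

For Part~\ref{step:spread}, let $\psi(t):=\E_j(t-a_L)_+$. This function vanishes for $t\le a_0$, has slope $p_k$ on $(a_{k-1},a_k)$, and has slope $1$ for $t>a_{j-1}$. By~\eqref{eq:pk}, it agrees with $\varphi-\varphi(a_0)$ at each of $a_0,\dots,a_{j-1}$. Between consecutive points it is a chord of that convex function, and so lies above it. Outside $[a_0,a_{j-1}]$ the inequality follows from $0<\varphi'<1$.
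\end{proof}

\subsection{Two martingales}

The following lemma is the heart of the paper. It says that, whatever the rule does, the largest excess of the true free energy over the affine function cannot decrease on average. Supermodularity is not needed here.

\begin{lemma} \label{lem:submartingale}
Let $V_j:=\max_{S\subseteq[j]}[\Phi_j(S)-A_j(S)]$. For every $f$ and every rule, $\E_jV_j\ge V_{j-1}$.
\end{lemma}

\begin{proof}
Let $S\subseteq[j-1]$ attain the maximum defining $V_{j-1}$, and put $t:=a_j^\mu(S)$. The set $S$ need not belong to the chain, but it is determined before step $j$. Using $S$ and $S\cup\{j\}$ as candidates for the maximum defining $V_j$, Lemma~\ref{lem:step}\ref{step:mean} gives
\[
    V_j\ge\Phi_j(S)-H(S)+(t-a_L)_+.
\]
Taking conditional expectations and applying both parts of Lemma~\ref{lem:step}, we obtain
\[
    \E_jV_j\ge\Phi_j(S)-A_{j-1}(S)+\varphi(a_0)+\varphi(t)-\varphi(a_0).
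\]
By~\eqref{eq:recursion}, the right-hand side equals $\Phi_{j-1}(S)-A_{j-1}(S)=V_{j-1}$.
\end{proof}

The marked set provides a matching bound in the other direction.

\begin{lemma} \label{lem:marked}
For every $f$, every rule and every family $\mathcal E$ of sets,
\[
    \E\bigl[\ind\{Y\in\mathcal E\}\,e^{f(Y)-A(Y)}\bigr]=Z\mu(\mathcal E).
\]
Under the rule of a sequentially monotone measure $\nu$, we have $Y\sim\nu$, and $A=\log\nu$ on the final chain.
\end{lemma}

\begin{proof}
Suppose that $S_k$ is marked before step $j$. The mark moves with probability $\varphi'(a_k)=e^{a_k-\varphi(a_k)}$, and stays with probability $e^{-\varphi(a_k)}$. In both cases, the label of the marked set changes by the logarithm of the probability of the outcome. Hence, for each fixed $T\subseteq[n]$, the process
\[
    \ind\{Y_j=T\cap[j]\}\,e^{-A_j(Y_j)},\qquad 0\le j\le n,
\]
is a martingale started at $1$. Multiplying its final expectation by $e^{f(T)}$ and summing over $T\in\mathcal E$ proves the identity.

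Under the rule of $\nu$, the two probabilities above are the conditional probabilities that a sample from $\nu$ does or does not contain $j$. So $Y\sim\nu$. By induction on $j$, the label of every member $S$ of the chain after step $j$ is the logarithm of $\nu\{T:T\cap[j]=S\}$.
\end{proof}

\subsection{Proofs of the comparison results}

For a completed sweep with final chain $S_0\subset\dots\subset S_n$, define
\begin{equation} \label{eq:Dpm}
    D_k:=f(S_k)-A(S_k),\qquad D^-:=f(Y)-A(Y),\qquad D^+:=D_0+\sum_{k=1}^n(D_k-D_{k-1})_+.
\end{equation}
Note that $D^-$ is one of the numbers $D_k$.

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The lower bound follows from Lemma~\ref{lem:marked} and Jensen's inequality. Since $V_0=\log Z$ and $V_n=\max_S[f(S)-A(S)]$, the upper bound follows from Lemma~\ref{lem:submartingale}.

Now let $f$ be supermodular. By Lemma~\ref{lem:marginals}, the rule of $\mu$ is a valid rule. Under this rule, $A=\log\mu$ on the final chain, so $D_k=\log Z$ for every $k$. Hence $D^-=\log Z$, and Lemma~\ref{lem:greedy} shows that the maximum of $f-A$ is also $\log Z$.
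\end{proof}

Combining Theorem~\ref{thm:duality} with Lemma~\ref{lem:greedy}, we see that for supermodular $f$ and every rule,
\begin{equation} \label{eq:sandwich}
    \E D^-\le\log Z\le\E D^+.
\end{equation}
All the remaining applications rest on this inequality.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Run a sweep with the rule of $\nu$, and order the elements as the final chain acquires them. This uses $n(n+1)/2$ sequential log-odds. Write $\mu$ in the form~\eqref{eq:gibbs}. By Lemma~\ref{lem:marked} and~\eqref{eq:sandwich},
\[
    \KL(\nu\,\|\,\mu)=\log Z-\E\bigl[f(Y)-\log\nu(Y)\bigr]=\log Z-\E D^-\le\E\bigl[D^+-D^-\bigr].
\]
Since $Y=S_{|Y|}$, we have
\[
    D^+-D^-=\sum_{k\le|Y|}(D_{k-1}-D_k)_++\sum_{k>|Y|}(D_k-D_{k-1})_+\le\sum_{k=1}^n|D_k-D_{k-1}|.
\]
Finally, if $i$ is the element of $S_k\setminus S_{k-1}$, then $P_i=S_{k-1}$ and $D_k-D_{k-1}=\ell_i^\mu(P_i)-\ell_i^\nu(P_i)$.
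\end{proof}

\section{Checking and testing} \label{sec:checking}

\subsection{The checker}

We turn the helper into a rule as follows. In step $j$, ask the questions $(j,S_0),\dots,(j,S_{j-1})$. Truncate the answers to the interval $[-2F,2F]$, and let $a_k$ be the largest of the truncated answers for $S_0,\dots,S_k$.

With this rule, a label changes by at most $\varphi(2F)\le3F$ in each step. Hence the quantities in~\eqref{eq:Dpm} satisfy
\begin{equation} \label{eq:range}
    |D_k|\le4nF,\qquad |D^\pm|\le M:=12n^2F.
\end{equation}
The algorithm of Theorem~\ref{thm:checker} is the following.
\begin{enumerate}[label=(\arabic*)]
    \item Run one sweep, and set $c:=D^-$.
    \item Run $K+1$ further sweeps one after another, where $K:=\lceil4M\epsilon^{-1}\log(1/\rho)\rceil$. Say that a sweep \emph{passes} if $D^-\ge c-\epsilon/2$ and $D^+\le c+\epsilon/2$.
    \item Reject if any of these sweeps does not pass. Otherwise, output $c$ and the marked set of the last sweep.
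\end{enumerate}
Each sweep asks $O(n^2)$ questions and evaluates $f$ at $n+1$ sets, so the running time is as claimed.

\begin{proof}[Proof of Theorem~\ref{thm:checker}]
Suppose first that every answer is within $\delta:=\epsilon/(8n^2)$ of the truth. The true values $a_j^\mu(S_k)$ lie in $[-2F,2F]$, and are nondecreasing in $k$ by Lemma~\ref{lem:marginals}. Therefore $|a_k-a_j^\mu(S_k)|\le\delta$. The functions $\varphi(t)$ and $t-\varphi(t)$ are $1$-Lipschitz, so $|A(S_k)-\log\mu(S_k)|\le n\delta$ on the final chain. Equivalently, $|D_k-\log Z|\le n\delta$ for every $k$, in every sweep. It follows that $|c-\log Z|\le n\delta$ and
\[
    D^-\ge c-2n\delta,\qquad D^+\le c+2n\delta+2n^2\delta.
\]
Since $4n^2\delta=\epsilon/2$, every sweep passes. This proves Part~(1).

Now consider an arbitrary helper. Conditionally on everything that precedes a given sweep, the helper defines a rule for that sweep, so~\eqref{eq:sandwich} applies. Let $\theta$ be the conditional probability that the sweep does not pass. By~\eqref{eq:range},
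\[
    c-\frac\epsilon2-2M\theta\le\E D^-\le\log Z\le\E D^+\le c+\frac\epsilon2+2M\theta.
\]
If $|c-\log Z|>\epsilon$, this forces $\theta\ge\epsilon/(4M)$. The probability that $|c-\log Z|>\epsilon$ and that the first $K$ sweeps of the second stage all pass is therefore at most $(1-\epsilon/(4M))^K\le\rho$.

It remains to consider the last sweep when $|c-\log Z|\le\epsilon$. If it passes, then $e^{D^--c+\epsilon/2}\ge1$. By Lemma~\ref{lem:marked}, the conditional probability that it passes with $Y\in\mathcal E$ is at most
\[
    e^{-c+\epsilon/2}\,\E\bigl[\ind\{Y\in\mathcal E\}e^{D^-}\bigr]=e^{-c+\epsilon/2}Z\mu(\mathcal E)\le e^{2\epsilon}\mu(\mathcal E).
\]
This proves Part~(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:programs}]
Use the program as the helper, by way of the self-reductions in Section~\ref{sec:prelim_examples}, taking the median of independent runs for each call. If the program is correct, then with high probability all of the polynomially many answers are accurate, and Theorem~\ref{thm:checker}(1) applies. In any case, Theorem~\ref{thm:checker}(2) applies.
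\end{proof}

\subsection{Identity testing}

The checker certifies the normalising constant. Once this is known, $\mu$ and $\nu$ can be compared pointwise at samples from $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:testing}]
Under $\mu$, each state of an edge has conditional probability at least $b:=\min\{(1-e^{-\beta})/q,\,e^{-\beta}\}$, given the states of any other edges. Put $\epsilon':=\epsilon/10$. The tester has two stages.
\begin{enumerate}[label=(\arabic*)]
    \item Run the algorithm of Theorem~\ref{thm:checker} with accuracy $\epsilon'$ and $\rho=1/10$. Answer its questions with empirical log-odds, computed from conditional samples of $\nu$. Reject if it rejects, and otherwise let $c$ be its output.
    \item Draw $\lceil5/\epsilon\rceil$ samples $Y\sim\nu$. For each of them and each $j$, estimate the conditional $\nu$-probability of the state of edge $j$ in $Y$, given the states of the earlier edges. Let $\hat\nu(Y)$ be the product of these $n$ estimates. Reject if some estimate is below $b/2$, or if $f(Y)-\log\hat\nu(Y)<c-2\epsilon'$. Otherwise, accept.
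\end{enumerate}
By Hoeffding's inequality, polynomially many samples ensure the following with probability at least $9/10$. All the estimates in the second stage have additive error at most $b\epsilon'/(8n)$, and if $\nu=\mu$, then all the answers in the first stage are within $\epsilon'/(8n^2)$ of the truth. Assume that this holds. Then any sample whose estimates are at least $b/2$ satisfies $|\log\hat\nu(Y)-\log\nu(Y)|\le\epsilon'$.

If $\nu=\mu$, then the first stage outputs $c\le\log Z+\epsilon'$. Moreover, every estimate is at least $b/2$, and $f(Y)-\log\hat\nu(Y)\ge\log Z-\epsilon'\ge c-2\epsilon'$. So the tester accepts.

Suppose instead that $\dtv(\nu,\mu)>\epsilon$. Except with probability $1/10$, the first stage either rejects or outputs $c\ge\log Z-\epsilon'$. In the latter case, a sample that does not cause rejection satisfies $\mu(Y)\ge e^{-4\epsilon'}\nu(Y)$. On the other hand,
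\[
    \epsilon<\dtv(\nu,\mu)=\E_{Y\sim\nu}\Bigl(1-\frac{\mu(Y)}{\nu(Y)}\Bigr)_+\le4\epsilon'+\Prob\bigl(\mu(Y)<e^{-4\epsilon'}\nu(Y)\bigr).
\]
Each sample thus violates that inequality with probability at least $3\epsilon/5$, and the probability that none does is at most $e^{-3}$. The total probability of error is at most $1/10+1/10+e^{-3}<1/3$.
\end{proof}

\subsection{Barriers to NP-hardness}

\begin{proof}[Proof of Corollary~\ref{cor:sat}]
The verifier runs the reduction, keeping the reduction's own random choices private. It answers each request with the algorithm of Theorem~\ref{thm:checker}, using the prover as the helper and taking $\rho$ to be a sufficiently small inverse polynomial. It accepts if no run of that algorithm rejects and the reduction declares the formula unsatisfiable.

By Stockmeyer's theorem~\cite{Sto}, a sum of nonnegative weights computable in polynomial time can be approximated to within a factor $1+\delta$, with high probability, in time polynomial in the input size and $1/\delta$ given a SAT oracle. Applying this to the sums $e^{\Phi_j(S)}$ gives an honest prover of the required complexity. By Theorem~\ref{thm:checker}(1), it makes the verifier accept an unsatisfiable formula with probability at least $3/4-o(1)$.

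For an arbitrary prover, Theorem~\ref{thm:checker}(2) shows that an inaccurate reply is passed to the reduction with probability $o(1)$. Hence a satisfiable formula is accepted with probability at most $1/4+o(1)$.

To check a program for SAT, use it in place of the honest prover's oracle when it claims that a formula is unsatisfiable. When it claims that the formula is satisfiable, use it to search for a satisfying assignment in the usual way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
For $z\in\{0,1\}^m$, let $B_z$ be the indicator function of $z$. Consider one counting call. Write $f_0$ and $Z_0$ for its function and partition function when $B$ is identically zero, and $f_z$ and $Z_z$ when $B=B_z$. We first show that $Z_z$ is close to $Z_0$ for all but a few $z$.

Run a sweep with the rule of the Gibbs measure of $f_0$, and let $Q$ be the set of points queried when $f_0$ is evaluated on the final chain. Then $|Q|\le(n+1)T\le2T^2$. Form the quantities~\eqref{eq:Dpm} with $f=f_z$. By Lemma~\ref{lem:marked},
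\[
    D_k=\log Z_0+f_z(S_k)-f_0(S_k).
\]
If $z\notin Q$, then $D^+=D^-=\log Z_0$. In every case, $|D^\pm-\log Z_0|\le2T(2n+1)\le6T^2$. Since $f_z$ is supermodular, \eqref{eq:sandwich} gives
\[
    |\log Z_z-\log Z_0|\le6T^2\,\Prob(z\in Q).
\]
The law of $Q$ does not depend on $z$, so the right-hand sides sum over $z$ to at most $12T^4$. Thus at most $12T^5$ points $z$ have $|\log Z_z-\log Z_0|>1/T$.

Now reply to every call with $\log Z_0$ whenever this is valid, and with the exact value otherwise. Fix the random choices of the reduction, and consider its run on the zero function. Its run on $B_z$ is identical unless $z$ is queried directly or is exceptional for one of the calls. This leaves at most $T+12T^6\le13T^6$ points $z$. For uniformly random $z$, the two runs must differ with probability at least $1/3$. Hence $13T^6\ge2^m/3$.
\end{proof}

\appendix

\section{Deferred proofs} \label{app:deferred}

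\subsection{Proof of Proposition~\ref{prop:deterministic}}

Identify sets with vectors $x\in\{-1,1\}^n$. A smooth function on $\reals^n$ whose mixed partial derivatives $\partial_i\partial_j$, $i\ne j$, are nonnegative restricts to a supermodular function. Let
\[
    f_0(x):=\frac1{8n}\Bigl(\sum_{i=1}^nx_i\Bigr)^2,
\]
so that $\partial_i\partial_jf_0=1/(4n)$. Given $Q$, put $\alpha:=8r/n$ and
\[
    u(x):=\frac1\alpha\log\sum_{y\in Q}e^{\alpha\langle x,y\rangle}.
\]
The first derivatives of $u$ are means of $\pm1$ variables, and its second derivatives are $\alpha$ times their covariances. Hence $|\partial_iu|\le1$ and $|\partial_i\partial_ju|\le\alpha$. Also, $u\ge n$ on $Q$, while $u(x)\le5n/8$ whenever $\langle x,y\rangle\le n/2$ for all $y\in Q$.

Fix a smooth function $\zeta:\reals\to[0,1]$ that equals $1$ on $(-\infty,5/8]$ and $0$ on $[1,\infty)$, and define
\[
    f_1(x):=f_0(x)+\frac{cn}{r}\,\zeta\Bigl(\frac{u(x)}n\Bigr).
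\]
Then $f_1=f_0$ on $Q$. The second derivatives of the added term are bounded in absolute value by
\[
    \frac{cn}{r}\Bigl(\frac{\|\zeta'\|_\infty\alpha}{n}+\frac{\|\zeta''\|_\infty}{n^2}\Bigr)\le\frac{c\,(8\|\zeta'\|_\infty+\|\zeta''\|_\infty)}{n}.
\]
So $f_1$ is supermodular if $c$ is small enough.

Let $\mathcal E$ be the set of $x$ such that $\langle x,y\rangle>n/2$ for some $y\in Q$. By Hoeffding's inequality, its uniform probability is at most $e^{r-n/8}$. Under the uniform measure, $\E e^{f_0}\ge1$ and $\E e^{2f_0}\le\sqrt2$. The Cauchy--Schwarz inequality therefore shows that the Gibbs measure of $f_0$ gives $\mathcal E$ probability at most $2^{1/4}e^{(r-n/8)/2}$. This is at most $1/2$ when $c\le1/16$ and $n$ is large. Since $f_1=f_0+cn/r$ outside $\mathcal E$, we conclude that $Z_1\ge\frac12e^{cn/r}Z_0$. \hfill$\square$

\begin{thebibliography}{BCC+22}

\bibitem[AD78]{AD} R.~Ahlswede and D.~E.~Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978).

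\bibitem[BBM11]{BBM} N.~Bhatnagar, A.~Bogdanov and E.~Mossel. The computational complexity of estimating MCMC convergence time. \emph{RANDOM} (2011).

\bibitem[BCC+22]{BCC+} A.~Blanca, P.~Caputo, Z.~Chen, D.~Parisi, D.~\v{S}tefankovi\v{c} and E.~Vigoda. On mixing of Markov chains: coupling, spectral independence, and entropy factorization. \emph{Electron. J. Probab.} 27 (2022).

\bibitem[BC\v{S}V23]{BCSV} A.~Blanca, Z.~Chen, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Complexity of high-dimensional identity testing with coordinate conditional sampling. \emph{COLT} (2023).

\bibitem[BK95]{BK} M.~Blum and S.~Kannan. Designing programs that check their work. \emph{J. ACM} 42 (1995).

\bibitem[BN19]{BN} G.~Bresler and D.~Nagaraj. Stein's method for stationary distributions of Markov chains and application to Ising models. \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem[BSS10]{BSS} D.~B.~Brown, J.~E.~Smith and P.~Sun. Information relaxations and duality in stochastic dynamic programs. \emph{Oper. Res.} 58 (2010).

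\bibitem[DK14]{DK} J.~Djolonga and A.~Krause. From MAP to marginals: variational inference in Bayesian submodular models. \emph{NeurIPS} (2014).

\bibitem[DGGJ04]{DGGJ} M.~Dyer, L.~A.~Goldberg, C.~Greenhill and M.~Jerrum. The relative complexity of approximate counting problems. \emph{Algorithmica} 38 (2004).

\bibitem[Edm70]{Edm} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications} (1970).

\bibitem[ES88]{ES} R.~G.~Edwards and A.~D.~Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38 (1988).

\bibitem[FS88]{FS} L.~Fortnow and M.~Sipser. Are there interactive protocols for co-NP languages? \emph{Inform. Process. Lett.} 28 (1988).

\bibitem[G\v{S}26]{GS} A.~Galanis and D.~\v{S}tefankovi\v{c}. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416 (2026).

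\bibitem[G\v{S}VY16]{GSVY} A.~Galanis, D.~\v{S}tefankovi\v{c}, E.~Vigoda and L.~Yang. Ferromagnetic Potts model: refined \#BIS-hardness and related results. \emph{SIAM J. Comput.} 45 (2016).

\bibitem[GJ12]{GJ} L.~A.~Goldberg and M.~Jerrum. Approximating the partition function of the ferromagnetic Potts model. \emph{J. ACM} 59 (2012).

\bibitem[GS86]{GoS} S.~Goldwasser and M.~Sipser. Private coins versus public coins in interactive proof systems. \emph{STOC} (1986).

\bibitem[GRST21]{GRST} N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali. Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021).

\bibitem[HJ12]{HJ} T.~Hazan and T.~Jaakkola. On the partition function and random maximum a-posteriori perturbations. \emph{ICML} (2012).

\bibitem[HL24]{HL} R.~He and J.~Lok. On approximating the Potts model with contracting Glauber dynamics. arXiv:2404.18778 (2024).

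\bibitem[JKP20]{JKP} M.~Jenssen, P.~Keevash and W.~Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM J. Comput.} 49 (2020).

\bibitem[LY26]{LY} J.~Liu and Y.~Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657 (2026).

\bibitem[LFKN92]{LFKN} C.~Lund, L.~Fortnow, H.~Karloff and N.~Nisan. Algebraic methods for interactive proof systems. \emph{J. ACM} 39 (1992).

\bibitem[MX10]{MX} M.~Mahmoody and D.~Xiao. On the power of randomized reductions and the checkability of SAT. \emph{CCC} (2010).

\bibitem[Nar26]{Nar} I.~Narang. The C-3PO framework: algorithms for \#BIS-hard problems on graphs with low threshold rank or high girth. arXiv:2610.42011 (2026).

\bibitem[PW96]{PW} J.~G.~Propp and D.~B.~Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} 9 (1996).

\bibitem[RR19]{RR} G.~Reinert and N.~Ross. Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. \emph{Ann. Appl. Probab.} 29 (2019).

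\bibitem[Rog07]{Rog} L.~C.~G.~Rogers. Pathwise stochastic optimal control. \emph{SIAM J. Control Optim.} 46 (2007).

\bibitem[SB16]{SB} T.~Shpakova and F.~Bach. Parameter learning for log-supermodular distributions. \emph{NeurIPS} (2016).

\bibitem[Sto85]{Sto} L.~Stockmeyer. On approximation algorithms for \#P. \emph{SIAM J. Comput.} 14 (1985).

\end{thebibliography}

\end{document}
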